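\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{Rationality and smoothness of the moduli of $\Z/2$-Godeaux surfaces}
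\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that numerical Godeaux surfaces with torsion group $\Z/2$ have a rational moduli space, and that all their canonical models are unobstructed. This holds in every characteristic other than $2$. More precisely, the moduli stack is smooth over $\Z[1/2]$ with irreducible geometric fibres, and a fibrewise dense open part of it is open in the weighted projective stack $\PP(1,1,2,2,2,3,3,4,4)$. The proof solves the rank condition of Catanese and Debarre without a computer. We also prove rationality for complex Godeaux surfaces with each of the other non-trivial torsion groups.
\end{abstract}

\section{Introduction}

A numerical Godeaux surface is a minimal surface of general type with $K^2=1$ and $p_g=q=0$, the smallest possible invariants. Over $\C$ its torsion group is cyclic of order $n\le 5$, by Miyaoka \cite{Miy} and Reid \cite{Rei}. Let $\mathcal M_n$ be the corresponding part of the moduli space. Reid conjectured that each $\mathcal M_n$ is irreducible, and rational or close to rational (see \cite{FR}). For $n=3,4,5$ his description of the canonical rings shows that $\mathcal M_n$ is irreducible and unirational of dimension $8$. These three spaces were studied further in \cite{Mag,FR,CU}.

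The case $n=2$ is harder. Barlow \cite{Bar} gave examples with fundamental group $\Z/2$, and Werner \cite{Wer} showed that a particular double plane has $8$ moduli. Coughlan \cite{Cou} built a family from a key variety; it has at most $7$ moduli by \cite{DRU}. Catanese and Debarre \cite{CD} proved that the canonical ring of the \'etale double cover is presented by a symmetric $6\times6$ matrix $\alpha$, subject to a rank condition.

Dias and Rito \cite{DR} reduced $\alpha$ to a short list of shapes and solved the rank condition for each shape with Magma. They found that an open subset of $\PP(1,1,2,2,2,3,3,4,4)$ dominates $\mathcal M_2$. Thus $\mathcal M_2$ is irreducible and unirational of dimension $8$, and all these surfaces have fundamental group $\Z/2$. Their theorem does not give the degree of the parametrization or the local structure of $\mathcal M_2$, and it concerns complex surfaces only.

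In this paper we prove that $\mathcal M_2$ is rational and that the moduli stack of canonical models is smooth at every point. We work over $\Z[1/2]$. The stack is smooth over this ring, each geometric fibre is non-empty and irreducible of dimension $8$, and an open substack meeting every fibre is isomorphic to an open substack of $\PP(1,1,2,2,2,3,3,4,4)$ (Theorem \ref{main}). So in odd characteristic the moduli space is also irreducible and rational, every surface lifts to the Witt vectors, and the \'etale fundamental group is $\Z/2$ (Corollary \ref{cor}).

In the last section we deduce from Reid's equations that $\mathcal M_3,\mathcal M_4,\mathcal M_5$ are rational; the last two cases are elementary. Hence $\mathcal M_n$ is rational for every $n\ge2$ (Theorem \ref{all}).

We use the matrix of \cite{CD}, and as in \cite{DR} we normalize it first on the canonical curve. We prove these steps again, because we need them in families and in positive characteristic. The new step is the solution of the rank condition. The matrix $\alpha$ contains a symmetric $3\times3$ block $M$. After imposing $M=vv^T$, the ring structure forces a linear equation on the first row of $\alpha$, and this equation is solved by the Koszul homology of a complete intersection. The one remaining entry of $\alpha$ is then determined up to two parameters.

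We do not treat characteristic $2$ or trivial torsion. Smoothness refers to canonical models: we make no claim about obstructions for minimal models that contain $(-2)$-curves.

\section{The canonical ring}

Let $k$ be an algebraically closed field of characteristic $\ne2$. By a \emph{$\Z/2$-Godeaux surface} we mean the canonical model $X$ of a minimal surface of general type $S$ with $K_S^2=1$, $h^1(\mathcal O_S)=h^2(\mathcal O_S)=0$ and $\Pic(S)_{\rm tors}=\{0,\eta\}\cong\Z/2$. The class $\eta$ descends to $X$ and gives an \'etale double cover $Y\to X$ with involution $\sigma$. The canonical ring $R$ of $Y$ is the sum of the spaces
$$R_n^+=H^0(X,nK_X),\qquad R_n^-=H^0(X,nK_X+\eta).$$
``Homogeneous'' will refer to both the degree and the sign.

By \cite[Theorem II.1.7]{Eke}, $H^1(Y,nK_Y)=0$ for $n\ne0,1$. So $\dim R_n^\pm=1+\binom n2$ for $n\ge2$. We have $\dim R_1^-=1+h^1(K_X+\eta)$, and two independent elements of $R_1^-$ would give three in $R_2^+$. Hence $R_1=R_1^-$ is spanned by one element $x$, and $H^1(Y,nK_Y)=0$ for all $n$. It follows that $R$ is Gorenstein, with canonical module $R(1)$. Put
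$$h=x^2,\qquad R_2^+=\langle h,y\rangle,\qquad W=R_2^-,\qquad A=k[x,y]\otimes\Sym W.$$
A bar denotes reduction modulo $x$, and $C\subset Y$ is the curve $x=0$. Over $\C$ the next two lemmas are essentially in \cite{CD}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] $|2K_Y|$ defines a finite morphism $\phi:Y\to\PP^3$.
\item[(b)] The $A$-module $R$ is minimally generated by
$$1,\qquad z_0,z_1\in R_3^-,\qquad z_2,z_3\in R_3^+,\qquad t\in R_4^-.$$
For some $Q\in\bar A_4^+$, $Q\ne0$, the even degree part of $\bar R$ is free over $\bar A/(Q)$ with basis $1,t$.
\item[(c)] $Q=Q_0+\kappa y^2$ with $0\ne Q_0\in\Sym^2W$ and $\kappa\ne0$.
\item[(d)] $\phi(Y)$ lies on no quadric, so it has degree $4$ or $8$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Canonical divisors on a minimal surface of general type are $2$-connected, by the index theorem and adjunction. So $|\omega_C|$ is free by \cite[Theorem 3.3, Lemma 4.2]{CFHR}. The map $R_2\to H^0(\omega_C)$ is onto and $K_Y$ is ample.

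(b) We have $\dim\bar R_3^\pm=2$, $\dim\bar R_4^\pm=3$, $\dim\bar A_4^+=4$ and $\dim\bar A_4^-=2$. So some non-zero $Q\in\bar A_4^+$ vanishes in $\bar R$, and a generator is needed in $R_4^-$. The quotient of $\bar R$ by two general elements of degree $2$ is Gorenstein with Hilbert series $1+T^2+4T^3+T^4+T^6$. Its socle is the product of its pieces of degrees $2$ and $4$, so the listed elements generate $R$. The even part of $\bar R$ is thus a quotient of the free $\bar A/(Q)$-module on $1,t$. Both have Hilbert series $(1+T^2)(1+T^4)/(1-T^2)^2$.

(c) Otherwise the conic $Q=0$ contains a $\sigma$-invariant line. By (b), $C$ is a flat double cover of the conic, so the preimage $D\subset C$ of this line has $K_YD=1$. But $D$ descends to $X$, so $K_YD$ is even.

(d) Suppose that $\phi(Y)$ is a quadric. Its equation reduces to $Q$, so it is $\sigma$-invariant. Since $\sigma$ has determinant $1$ on $R_2$, it preserves each ruling. A ruling gives a $\sigma$-invariant pencil $|D|$ without fixed part on the minimal resolution of $Y$, with $KD=2$. An invariant member is the pullback of a divisor $D'$ on $S$ with $K_SD'=1$ and $D'^2\ge0$. Now $D'^2$ is odd, so the index theorem shows that $D'-K_S$ is numerically trivial. It is therefore $0$ or $\eta$. Then $D$ is a canonical divisor, which contradicts $p_g(Y)=1$.
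\end{proof}

From now on $\Lambda$ is a strictly henselian noetherian local $\Z[1/2]$-algebra, and $X$ is a flat proper family of $\Z/2$-Godeaux surfaces over $\Lambda$. Fibres are understood to be geometric. The double cover extends over $\Lambda$. By the vanishing of $H^1$, its canonical ring $R$ is flat and commutes with base change. We keep the notation $x,y,W,A,z_i,t$ for liftings. We often use that a homogeneous sequence in $A$ is regular if it is regular on the closed fibre.

The $A$-module $R$ has projective dimension $1$. Let $\mathcal K$ be obtained from $A$ by inverting the homogeneous non-zero-divisors. Then
$$\Hom_A(R,\mathcal K/A)=\Ext^1_A(R,A)$$
is a free $R$-module on one homogeneous generator $\tau$ of degree $-8$. We index rows and columns by the generators $1,z_0,z_1,z_2,z_3,t$.

\begin{lemma}\label{sym}
The matrix $(\tau(\zeta\zeta'))$, where $\zeta,\zeta'$ run over the generators, has a unique homogeneous lifting $\beta$ to $\mathcal K$. The matrix $\alpha=\beta^{-1}$ is symmetric, has entries in $A$, and presents $R$. The entry $\alpha_{\zeta\zeta'}$ has degree $8-\deg\zeta\zeta'$, and its sign is opposite to that of $\zeta\zeta'$.
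\end{lemma}

\begin{proof}
Take a symmetric homogeneous lifting $\beta$ and a minimal presentation matrix $\rho$ of $R$. The columns of $\rho^T\beta$ lie in $A^6$ and generate $\coker\rho^T=\Ext^1_A(R,A)$. By Nakayama's lemma $\rho^T\beta$ is invertible over $A$, so $\alpha=\rho(\beta\rho)^{-1}$ presents $R$. The last row of $\alpha$ is the only relation of degree $4$, so $\bar\alpha_{1t}$ lifts a multiple of $Q$. Hence $\tau$ has the sign of $t$, which gives the signs. The lifting is unique because the entries of $\beta$ have negative degree, except $\beta_{tt}$, and $A_0^-=0$.
\end{proof}

A symmetric matrix satisfies the \emph{rank condition} (RC) if all its cofactors lie in the ideal generated by the cofactors of its first row. If $\zeta\zeta'=\sum_\omega l^\omega\omega$ is a homogeneous expression in the generators, then $\beta_{\zeta\zeta'}=\sum_\omega l^\omega\beta_{1\omega}$ by uniqueness. So $\alpha$ satisfies (RC).

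We recall the converse from \cite{Cat} and \cite{MP}. Take a symmetric matrix over a polynomial ring, whose determinant $\Delta$ is coprime to its first cofactor. Ratios of cofactors embed the cokernel in the total ring of fractions modulo $\Delta$, sending the first generator to $1$. The adjugate matrix has rank one modulo $\Delta$, so the image is a subring if and only if (RC) holds.

\section{A normal form for the matrix}

A column operation on $\alpha$ is always accompanied by the same row operation. Those used below correspond to changes of the generators $z_i,t$.

\begin{proposition}\label{normal}
The generators can be chosen so that
\begin{equation}\label{alpha}
\alpha=\left(\begin{array}{c|c|ccc|c}
G&0&xq_1&xq_2&xq_3&Q\\ \hline
0&a&b&0&-y&x\\ \hline
xq_1&b&c&y&p&0\\
xq_2&0&y&a&b&0\\
xq_3&-y&p&b&c&0\\ \hline
Q&x&0&0&0&0
\end{array}\right),\qquad
\begin{array}{l}Q=ac-b^2-y^2,\\[2pt] p=\gamma h,\quad\gamma\in\Lambda.\end{array}
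\end{equation}
Here $h,y$ is a basis of $R_2^+$. The elements $a,b,c$ span $W$, with one relation
$$\ell_0a+\ell_1b+\ell_2c=0,\qquad \ell=(\ell_0:\ell_1:\ell_2)\in\PP^2(\Lambda).$$
Moreover $q_1\in A_4^-$, $q_2,q_3\in A_4^+$ and $G\in A_8^-$.
\end{proposition}

\begin{proof}
Put $Q=\bar\alpha_{1t}=Q_0+\kappa y^2$. By Lemma \ref{sym} the central $4\times4$ block $N$ of $\alpha$ satisfies
$$\bar N=\begin{pmatrix}P&yE\\ yE^T&P'\end{pmatrix},$$
with $E$ constant and with the entries of $P,P'$ in $W$. Since $Q$ kills $\bar R$, the matrix $Q\bar N^{-1}$ is polynomial, of the same shape. Setting $W=0$ shows that $E$ is invertible, so we may assume $E=I$. Multiplying out the first block column then gives
\begin{equation}\label{PP}
-\kappa PP'=Q_0I.
\end{equation}

On the closed fibre let $o$ be a point with $h=y=Q_0=0$. It is fixed by $\sigma$, so its preimage in $C$ is a free orbit. The fibre of $\phi_*\mathcal O_C(3K_Y)$ at $o$ is therefore the regular representation of $\Z/2$. Its anti-invariant part is $\coker P(o)$, so $P(o)\ne0$. With (\ref{PP}) this shows that the entries of $P$ have no common zero on the line $h=y=0$. Hence they span $W$.

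Multiplying (\ref{PP}) by $\adj P$ gives $Q_0W\subset(\det P)$. Some element of $W$ is a non-zero-divisor modulo $\det P$, so $Q_0$ is a unit multiple of $\det P$, and $P'$ is a unit multiple of $\adj P$. After rescaling $z_2,z_3,y,t$ we have $P'=\adj P$, $E=I$ and $Q=\det P-y^2$. Acting on the columns $z_2,z_3$ by $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ gives
$$\bar N=\begin{pmatrix}P&y\Omega\\ y\Omega^T&P\end{pmatrix},\qquad P=\begin{pmatrix}a&b\\b&c\end{pmatrix}.$$

By signs, $\alpha_{z_2t}=\alpha_{z_3t}=\alpha_{tt}=0$. By Lemma \ref{basic}(d), $(\alpha_{z_0t},\alpha_{z_1t})$ is $x$ times a unimodular vector. We make it $(x,0)$ by acting with the same element of $SL_2(\Lambda)$ on both pairs of columns, which preserves the shape of $\bar N$.

Four steps remain. Rename $\alpha_{z_1z_2}$ as $y$. Add multiples of $x$ times column $t$ to the columns $z_2,z_3$, to get $\alpha_{z_0z_2}=0$ and $\alpha_{z_0z_3}=-y$. Add a multiple of column $z_0$ to the first column, to get $\alpha_{1t}=ac-b^2-y^2$. Finally add a multiple of column $t$ to the first column, to get $\alpha_{1z_0}=0$.
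\end{proof}

\begin{remark}
Up to changes of coordinates, the shapes $\alpha_1,\alpha_2,\alpha_3$ of \cite{DR} are the cases $\ell_0\ne0$, $\ell_0=0\ne\ell_1$ and $\ell_0=\ell_1=0$. The constant called $c$ there is our $\gamma$.
\end{remark}

Let $M$ be the block of (\ref{alpha}) indexed by $z_1,z_2,z_3$, and put
$$q=(q_1,q_2,q_3)^T,\qquad n=(b,0,-y)^T,\qquad F=\det M=cQ+2byp-ap^2,$$
$$M^*=\adj M=\begin{pmatrix}ac-b^2&bp-cy&by-ap\\ bp-cy&c^2-p^2&yp-bc\\ by-ap&yp-bc&ac-y^2\end{pmatrix}.$$
Let $J$ be the ideal generated by the entries of $M^*$.

A \emph{frame} is a choice of $x,\tau,z_i,t$ for which $\alpha$ has the form (\ref{alpha}). Take $r_1\in A_2^+$ and $r_2,r_3\in W$. We may add $xr_i$ times column $z_i$ to the first column, and restore $\alpha_{1z_0}=0$ with column $t$. We call this a \emph{translation}; it replaces $q$ by $q+Mr$. The group $\Gm\times\mu_2$ of the two gradings of $R$ also acts on frames, without changing the matrix. A \emph{framing} of $X$ is a frame modulo translations and this group.

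\begin{lemma}\label{frames}
The framings of $X$ form a torsor under $H(\Lambda)$, where $H=\Ga\rtimes\Gm^2$. An element $u\in\Ga$ fixes $\gamma$ and replaces $(a,b,c)$ by $(a+2ub+u^2c,\,b+uc,\,c)$. An element $(\mu,\nu)\in\Gm^2$ fixes $x$ and replaces $(a,b,c,y,\gamma)$ by $\nu(\mu^2a,\mu b,c,\mu y,\gamma)$. For $\nu=1$ it replaces $\alpha$ by $D\alpha D$, where $D=\diag(\mu^3,\mu,1,\mu,1,\mu^{-1})$.
\end{lemma}

\begin{proof}
The matrices of two frames are related by $\alpha'=\varrho\,U^T\alpha U$. Here the unit $\varrho$ rescales $\tau$, and $U$ expresses the old generators in the new ones. Let $U_1,U_2$ be the constant blocks of $U$ for $(z_0,z_1)$ and $(z_2,z_3)$. The shape of $\bar N$ forces $U_1^T\Omega U_2$ to be proportional to $\Omega$, so $U_2=\varepsilon U_1$. The equality of the diagonal blocks gives $\varepsilon^2=1$. The last column forces $U_1$ to lie in the group $B$ of lower triangular matrices.

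Conversely, every $(\varrho,U_1,\varepsilon)\in\Gm\times B\times\mu_2$ occurs. The entries $Q$ and $x$ determine the scale of $t$ and the new $x$, and one then repeats the last four steps of the previous proof. The coefficients in these steps are uniquely determined, and the only other entries of $U$ are those of a translation. So the frames modulo translations form a torsor under $\Gm\times B\times\mu_2$.

The gradings act through the elements $(\lambda^8,\lambda^{-3}I,1)$ and $(-1,-I,-1)$. Thus the group for framings is $H=(\Gm\times B)/\Gm$. The element $(\varrho,\diag(d_0,d_1))$ multiplies $b,c,x$ by $\varrho d_0d_1$, $\varrho d_1^2$ and $\varrho^2d_0^3d_1^2$. These three characters are a basis of the character group of the diagonal torus. So the maximal torus of $H$ is identified with the subtorus fixing $x$, and the formulas follow.
\end{proof}

\section{Solving the rank condition}

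\subsection{The vector $q$}

The four middle rows of (\ref{alpha}), multiplied by $Q\bar N^{-1}$, and the relation $Q=-xz_0$ give
\begin{equation}\label{mult}
z_0\begin{pmatrix}z_0\\z_1\\z_2\\z_3\end{pmatrix}
=\begin{pmatrix}c&-b&0&y\\-b&a&-y&0\\0&-y&c&-b\\y&0&-b&a\end{pmatrix}
\begin{pmatrix}t\\q_1+\gamma xz_3\\q_2\\q_3+\gamma xz_1\end{pmatrix}.
\end{equation}
Let $A^{\rm ev}$ be the even degree part of $A$. Adjoin variables $v=(v_1,v_2,v_3)^T$ of degree $1$ and impose $M=vv^T$. The resulting ring is
$$V=\Lambda[h,v_1,v_2,v_3]/(f_1,f_2,f_3),$$
$$f_1=v_1^2-v_3^2,\qquad f_2=\ell_0v_2^2+\ell_1v_2v_3+\ell_2v_3^2,\qquad f_3=v_1v_3-\gamma h.$$
Its even degree part is $A^{\rm ev}/J$, because the $2\times2$ minors generate the ideal of the Veronese surface. Put $q^0=\gamma a(-y,0,b)^T$.

\begin{lemma}\label{linear}
The cross product $(q-q^0)\times v$ vanishes in $V^3$.
\end{lemma}

\begin{proof}
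Fix $j\in\{1,2,3\}$. Let $\beta^{(j)}$ be a symmetric homogeneous lifting of $(\tau(z_j\zeta\zeta'))$, and put $L=\alpha\beta^{(j)}$. The entries of $L$ lie in $A$, since the rows of $\alpha$ are relations. As $\beta L=\beta^{(j)}$, column $\zeta$ of $L$ expresses $z_j\zeta$ in the generators. In particular its first column is the unit vector of $z_j$.

The matrix $L\alpha=\alpha\beta^{(j)}\alpha$ is symmetric. The entries $L_{z_iz_m}$ have degree $3$, so they are divisible by $x$. Dividing the $(z_1,z_2,z_3)$ block of $L\alpha$ by $x$, we obtain a symmetric matrix
$$e_jq^T+\lambda_jn^T+L'M.$$
Here $x\lambda_j$ is the vector of coefficients of $z_1,z_2,z_3$ in an expression for $z_0z_j$. In $V$ the symmetry reads $e_j\times q+\lambda_j\times n+(L'v)\times v=0$. The scalar product with $v$ gives
$$(q\times v)_j=-\lambda_j\cdot(n\times v).$$
Another expression for $z_0z_j$ changes $\lambda_j$ by a combination of $n$ and the columns of $M$, which does not affect the right side. So by (\ref{mult}) we may take
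$$\lambda_1=\gamma(0,0,a),\qquad\lambda_2=-\gamma(b,0,y),\qquad\lambda_3=\gamma(a,0,0).$$
The first and third entries of $n\times v$ are $yv_2$ and $bv_2$. Hence $q\times v=-\gamma v_2(ab,-2by,ay)=q^0\times v$.
\end{proof}

\begin{lemma}\label{unit}
One of $\ell_0,\gamma$ is a unit. The sequence $f_1,f_2,f_3$ is regular and $J$ has grade $3$. The $A$-algebra $R$ is determined by $\alpha$ and has no non-trivial automorphisms.
\end{lemma}

\begin{proof}
Suppose that $\ell_0=\gamma=0$ on the closed fibre. Then $y=b=c=0$ is a line $\Gamma\subset\PP^3$. Setting $v_1=v_3=0$ in Lemma \ref{linear} shows that $q_1,q_3$ vanish on $\Gamma$. At a general point of $\Gamma$ the rows $z_1,z_3$ of $\alpha$ vanish, and the block indexed by $z_0,z_2,t$ is invertible. The fibre of $R$ there is spanned by $1,z_1,z_3$, and the only possible relation is $1=0$. This is impossible in a non-zero ring. So $\phi^{-1}(\Gamma)$ has degree $3$ over $\Gamma$. This gives $2K_Y\cdot\phi^{-1}(\Gamma)=3$, which is absurd.

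We stay on the closed fibre. If $\gamma\ne0$, then $f_3$ eliminates $h$, and $f_1,f_2$ are coprime. If $\gamma=0$ and $\ell_0\ne0$, the $f_i$ vanish only for $v=0$. In both cases $\dim V=1$, which proves the second assertion.

In both cases $F$ is also a non-zero cubic on $\PP^3$. By Lemma \ref{basic}(d), $xF$ is then a non-zero-divisor in $R$. After inverting it, the last five rows of $\alpha$ eliminate $z_i,t$. So $R$ is a subring of $(A/\det\alpha)[1/xF]$.
\end{proof}

Put $\xi=(\ell_0b,\,-\ell_1y-\ell_2p,\,\ell_0y)^T$, and for $s=(s_1,\dots,s_6)$ put
$$\psi(s)=\bigl(0,\ s_1M^*_{11}+s_2M^*_{22}+s_3M^*_{33},\ s_4M^*_{11}+s_5M^*_{22}+s_6M^*_{33}\bigr)^T.$$

\begin{proposition}\label{propq}
After a translation,
\begin{equation}\label{q}
q=q^0+\psi(s)+\theta h\xi\qquad\text{with } s_1,\dots,s_6,\theta\in\Lambda.
\end{equation}
If $\gamma$ is a unit we may impose $\theta=0$. If $\ell_0$ is a unit we may impose $s_1=0$. Either condition makes the translation and the coefficients unique.
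\end{proposition}

\begin{proof}
Consider Koszul complexes on $v_1,v_2,v_3$, with generators $e_1,e_2,e_3$. We identify $2$-chains with vectors by the basis $e_2e_3,e_3e_1,e_1e_2$. Lemma \ref{linear} says that $q-q^0$ is a $2$-cycle over $V$.

Let $V'=\Lambda[h,v]/(f_1,f_2)$. As for any complete intersection \cite{Tat}, $H_*(v;V')$ is the exterior algebra over $\Lambda[h]$ on the cycles given by the equations,
$$\xi_1=v_1e_1-v_3e_3,\qquad \xi_2=\ell_0v_2e_2+(\ell_1v_2+\ell_2v_3)e_3.$$
The image of $\xi_1\xi_2$ over $V$ is $\xi$. Multiplication by $f_3$ gives an exact sequence
$$H_2(v;V')\to H_2(v;V)\to H_1(v;V').$$
Give $h,v_1,v_2,v_3$ the weights $0,-1,1,1$ in $\Z/4$, and give $e_i$ the weight of $v_i$. Then $f_3$ and the cycle $q-q^0$ have weight $0$, while all of $H_1(v;V')$ has weight $2$. So the class of $q-q^0$ comes from $H_2(v;V')$. By degrees,
$$q-q^0=\theta h\xi+(v\cdot r)v=\theta h\xi+Mr\quad\text{in }V^3,$$
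for some $r\in A_2^3$. After a translation, the entries of $q-q^0-\theta h\xi$ lie in $J$.

Each column of $M^*$ is the cross product of two columns of $M$. It follows that $M^*_{jk}e_i\equiv M^*_{ik}e_j$ modulo the image of $M$. So the class of $M^*_{jk}e_i$ is symmetric in $i,j,k$. The signs allow only the triples $112,113,222,223,233,333$, and these are the ones in $\psi$. This proves (\ref{q}).

The two normalizations are possible because of the identity
\begin{equation}\label{rel}
\gamma h\xi-\psi(\ell_0,\ell_2,\ell_0,0,-\ell_1,0)=M\,(\ell_0y-\ell_1p,\ -\ell_0c,\ \ell_0b+\ell_1c)^T.
\end{equation}
For uniqueness it is enough, by Nakayama's lemma, to show that on the closed fibre every relation $\psi(s)+\theta h\xi=Mr$ is a multiple of (\ref{rel}). Write $r_1=\lambda y+\mu h$. The coefficients of $hy$ give $\mu=-\theta\ell_1$ and $\gamma\lambda=\theta\ell_0$. After subtracting a multiple of (\ref{rel}) we have $\theta=\lambda=\mu=0$. The first entry then gives $r_2=0$ and $\gamma r_3=0$, so $\psi(s)=(0,br_3,cr_3)^T$.

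If $r_3\ne0$, then $\gamma=0$ and $b,c$ is a basis of $W$. So $br_3,cr_3$ span the pencil $\langle ac-b^2,c^2\rangle$, which is impossible since this pencil has no common factor. Hence $r=0$. Finally $s=0$, because $M^*_{11},M^*_{22},M^*_{33}$ are linearly independent when $(\ell_0,\gamma)\ne(0,0)$.
\end{proof}

\subsection{The entry $G$}

After inverting $x$ we can eliminate $z_0$ and $t$. On the generators $1,xz_1,xz_2,xz_3$, the matrix (\ref{alpha}) becomes
\begin{equation}\label{flat}
\alpha^\flat=\begin{pmatrix}g&w^T\\ w&M\end{pmatrix},\qquad w=hq-Qn,\qquad g=hG+aQ^2.
\end{equation}
We have $\det\alpha=-\det\alpha^\flat$, and $\det\alpha\equiv-Q^4$ modulo $x$. The cofactors of the first row of $\alpha^\flat$ generate the ideal $I=(F,M^*w)$. In the next lemma $M$ and $w$ are arbitrary, and $I,J$ are defined by the same formulas.

\begin{lemma}\label{four}
Let $M$ be a symmetric $3\times3$ matrix and $w$ a vector over a noetherian ring $P$. Assume that $I$ has grade $2$ and $J$ has grade $3$.
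\begin{itemize}
\item[(a)] We have $I:J=I$. If $\alpha^\flat$ satisfies {\rm(RC)} for some $g$, then it does so exactly for the elements of $g+I$.
\item[(b)] Let $P$ be a polynomial ring over $\Z[1/2]$. Assume that the locus $M=0$ has codimension at least $4$, and that $w\in JP^3+MP^3$ locally outside it. Then such a $g$ exists.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the Hilbert--Burch theorem $I$ is perfect, so none of its associated primes contains $J$. Adding $g'$ to $g$ adds $g'M^*_{ij}$ to the cofactors outside the first row and column.

(b) First localize at a prime where $M\ne0$. After a change of basis, $M$ is the direct sum of a unit and a $2\times2$ block $(m_{ij})$, and $J=(m_{11},m_{12},m_{22})$. Column operations preserve (RC). So we can discard the unit and assume that
$$w_1=\lambda_0m_{22}+\lambda_1m_{12},\qquad w_2=\lambda_2m_{12}+\lambda_3m_{11}.$$
(These are the data of a triple cover, compare \cite{Mir}.) It suffices to treat indeterminate $m_{ij},\lambda_i$, modulo $\det(m_{ij})$. Write $m_{ij}=u_iu_j$ and put
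$$l_1=\lambda_0u_2+\lambda_1u_1,\qquad l_2=\lambda_2u_2+\lambda_3u_1,\qquad\varphi=u_2^2l_1-u_1^2l_2.$$
Then $w=(u_2l_1,u_1l_2)$ and $I=(u_1\varphi,u_2\varphi)$. For $g=l_1l_2$, the three minors $gm_{ij}-w_iw_j$ are $-l_1\varphi$, $0$ and $l_2\varphi$. So (RC) holds.

By (a), these local solutions glue to a function on $\Spec P/I$ outside the locus $M=0$. The ring $P/I$ is Cohen--Macaulay, and this locus has codimension at least $2$ in it. So the function extends, and (RC) holds everywhere.
\end{proof}

\begin{proposition}\label{exist}
Set one of the $\ell_i$ equal to $1$. Regard the other two, and $\gamma,\theta,s_1,\dots,s_8$, as indeterminates over $\Z[1/2]$, and define $q$ by {\rm(\ref{q})}. There is a polynomial $G_0\in A_8^-$, independent of $s_7,s_8$, such that the matrix {\rm(\ref{alpha})} with
\begin{equation}\label{G}
G=G_0+(s_7y+s_8h)F
\end{equation}
satisfies {\rm(RC)}. Its cokernel is a graded $A$-algebra, flat over the ring of parameters.
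\end{proposition}

\begin{proof}
\textbf{Step 1: a particular solution.} Over $P_0=\Z[1/2][p,y,a,b,c]$, with five independent variables, put
$$w^0=-Qn+ap(-y,0,b)^T,\qquad g^0=a(Q^2-a^2p^2).$$
The polynomial $F$ is irreducible, being linear in $a$ with coprime coefficients. It does not divide $M^*w^0$, which is $-Q^2n$ modulo $p$. So $I$ has grade $2$. On the zero set of $I+(a)$ we have $b^2+y^2=byp=0$, so this set has codimension $3$. Thus $a$ is a non-zero-divisor modulo $I$, and we may invert it to check (RC).

Let $T$ be the block of $M^*$ with indices $1,3$, and let $m=(b,-y)^T$. Then
$$w^0_2=0,\qquad (w^0_1,w^0_3)^T=-Tm,\qquad \det T=aF,\qquad g^0=a(\det T-m^TTm).$$
Eliminating the middle row and column of $M$ leaves the block $a^{-1}\adj T$, and $I=(\det T,T^2m)$. Now (RC) follows from
$$(m^TTm)\adj T+Tmm^TT\equiv(m^TT^2m)\,{\rm Id}\pmod{\det T},$$
which one checks by writing $T=uu^T$.

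\textbf{Step 2: the general solution for $\alpha^\flat$.} Let $P_1$ be obtained from $P_0$ by adjoining the two variables $\ell_j$ and imposing $\ell_0a+\ell_1b+\ell_2c=0$. Over the polynomial ring $P=P_1[S_1,\dots,S_6,\Theta]$ put
$$w=w^0+\psi(S)+\Theta\xi.$$
The map $\Spec P_1\to\Spec P_0$ is flat outside $a=b=c=0$, which has codimension $2$ in $\Spec P_1$. So $I$ has grade $2$ over $P_1$, and hence over $P$. The ideal $J$ has grade $3$, as in the case $\gamma\ne0$ of Lemma \ref{unit}. The locus $M=0$ has codimension $4$.

The entries of $w^0$ and $\psi(S)$ lie in $J$. Since $\xi\times v=0$ when $M=vv^T$, we have $M_{ij}\xi\equiv(e_i\cdot\xi)Me_j$ modulo $J$. So Lemma \ref{four}(b) gives a solution $g\in P$. By Lemma \ref{four}(a) over $P_1$, we can change $g$ by an element of $I$ so that $g=g^0$ for $S=\Theta=0$.

The condition (RC) is affine linear in $g$. So we may take $g$ homogeneous for all gradings that make the data homogeneous. We use the sign and the degree, with $\deg S_i=2$ and $\deg\Theta=4$. When $\ell_0=1$ we also use the weights
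\begin{equation}\label{weights}
\begin{array}{c|c|c|c|c}
c,\,p&b,\,y,\,\ell_1&a,\,\ell_2,\,\Theta&S_1,\dots,S_6&g\\ \hline
0&1&2&2,4,2,1,3,1&6
\end{array}
\end{equation}

\textbf{Step 3: recovering $G$.} We claim that $g\in\mathfrak p^2$, where $\mathfrak p=(Q,p,S,\Theta)$. This ideal is prime and generated by a regular sequence, so we may localize at it. There $M^*_{22}$ is a unit, $w\in\mathfrak pP^3$, and $I=(F,(M^*w)_2)$. By (RC),
$$g\equiv\lambda F+\mu(M^*w)_2\pmod{\mathfrak p^2}$$
for some $\lambda,\mu$. Modulo $\mathfrak p^2+(S,\Theta)$ we have
$$g\equiv0,\qquad F\equiv cQ+2byp,\qquad (M^*w)_2\equiv ac(y^2-b^2)p.$$
The last two classes are linearly independent. So $\lambda,\mu\in\mathfrak p$, which proves the claim.

Now substitute $p=\gamma h$, $S_i=s_ih$ and $\Theta=\theta h^2$. Then $w=hq-Qn$. Also $g\in(h,Q)^2$, and $g\equiv aQ^2$ modulo $h$. Hence $g=hG_0+aQ^2$ with $G_0\in(h,Q)$. Define $G$ by (\ref{G}), and write $G=hG_1+QG_2$. The matrix (\ref{flat}) still satisfies (RC), because $F\in I$.

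\textbf{Step 4: the ring structure.} Let $R=\coker\alpha$. Since $\det\alpha\equiv-Q^4$ modulo $x$, the module $R$ is flat over the parameters and $x$ is a non-zero-divisor on it. For the same reason $\mathfrak q=(x,Q)$ is the only associated prime of $R/xR$. Thus $R=R[1/x]\cap R_{\mathfrak q}$.

The ring $A[1/x]$ is flat over $P$, so $I$ still has grade $2$ there. As $(M^*w)_i^2\equiv-M^*_{ii}\det\alpha^\flat$ modulo $F$, the polynomials $F$ and $\det\alpha$ are coprime. So $R[1/x]$ is a ring, by (RC) for $\alpha^\flat$. In this ring (\ref{mult}) holds, and the first row of $\alpha$ gives
$$z_0t=q_1z_1+q_2z_2+q_3z_3+xG_1-G_2z_0.$$
Therefore $z_0R\subset R$. It remains to show that $R_{\mathfrak q}=A_{\mathfrak q}[z_0]$, since the right side is a ring.

We may check this over the residue field of $\mathfrak q$. The span of the powers of $z_0$ contains $t$, because $z_0^2=ct-bq_1+yq_3$. So it contains $z_0t$, and hence $q_1z_1+q_2z_2+q_3z_3$. We also have $cz_1=-bz_0-yz_2$ and $cz_3=yz_0-bz_2$. So the span contains $(cq_2-yq_1-bq_3)z_2$. The coefficient is non-zero, since it equals $\gamma a(y^2-b^2)$ for $s=\theta=0$. Hence the span contains $z_2$, and then $z_1$ and $z_3$.
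\end{proof}

\begin{proposition}\label{uniq}
Let $\alpha$ be the matrix of a frame of $X$, with $q$ as in {\rm(\ref{q})}. Then $G$ is given by {\rm(\ref{G})} for unique $s_7,s_8\in\Lambda$.
\end{proposition}

\begin{proof}
Let $\alpha'$ be the same matrix with $G_0$ in place of $G$. Both matrices satisfy (RC). They have the same cofactors in the first row, namely
$$-hF,\qquad xQF,\qquad xM^*w,\qquad -aQF-n^TM^*w.$$
Their cofactors at $(z_i,z_j)$, for $i,j\ge1$, differ by $h(G_0-G)M^*_{ij}$. Express this difference homogeneously in the cofactors of the first row. The coefficients of $xQF$ and $xM^*w$ have odd degree, so they are divisible by $x$. The last cofactor is $-Q^3$ modulo $x$, so its coefficient is divisible by $x$, hence by $h$. Dividing by $h$ gives $(G-G_0)J\subset I$.

The ideal $I$ has grade $2$. Indeed it contains $F$ and $\det\alpha$, and on the closed fibre the second defines the irreducible surface $\phi(Y)$ of degree at least $4$. By Lemmas \ref{unit} and \ref{four}(a), $G-G_0\in I$. The entries of $M^*w$ have degree $10$, so $G-G_0\in A_2^+F$. Uniqueness holds because $F$ is a non-zero-divisor.
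\end{proof}

\subsection{The octic}

Outside characteristic $3$, the bicanonical octic of a surface with $\gamma\ne0$ has a closed formula. It is not needed later. Write the cubic form
\begin{align*}
\Phi={}&(ye_3-be_1)(e_1^2+e_3^2)+he_2(s_1e_1^2+s_2e_2^2+s_3e_3^2)\\
&+he_3(s_4e_1^2+s_5e_2^2+s_6e_3^2)
\end{align*}
as $\sum\Phi_{ijk}e_ie_je_k$ with symmetric coefficients. Summing over all indices, put
$$D_1=\sum\Phi_{ijk}\Phi_{lmn}M^*_{jk}M^*_{il}M^*_{mn},\qquad D_2=\sum\Phi_{ijk}\Phi_{lmn}M^*_{il}M^*_{jm}M^*_{kn}.$$

\begin{proposition}
Over $\Z[1/6]$ and for $\theta=0$, one can choose $G_0$ so that
$$\det\alpha=\tfrac12(3D_1-D_2)-(a^2+s_7hy+s_8h^2)F^2.$$
\end{proposition}

\begin{proof}
Put $D=\frac12(3D_1-D_2)$, with $S_i$ in place of $s_ih$. We show that $g=(w^TM^*w-D)/F+a^2F$ is an admissible choice in Step 2 above.

To see that $g$ is a polynomial satisfying (RC), we may change $w$ by an element of the image of $M$. So assume $w_i=\sum\Phi_{ijk}M^*_{jk}$. It suffices to work at primes not containing $J$. There, after an \'etale extension and a change of basis, $M=\diag(f,1,1)$ and $I=(f,w_1)$. Then $w_i\equiv\Phi_{i11}$ modulo $f$, and
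$$D_1=w_1^2+f(w_2^2+w_3^2),\qquad D_2\equiv\Phi_{111}^2+3f(w_2^2+w_3^2)\pmod{f^2}.$$
So $D\equiv w_1^2$ modulo $fI$. This gives $g-w_2^2-w_3^2\in I$, which is (RC).

For $S=0$ we have $9D_1=m^TT(\tr T+2T)^2m$ and $3D_2=m^TT(\tr(T^2)+2T^2)m$. The Cayley--Hamilton theorem gives $D=(\tr T)\,m^TT^2m$, and then $g=g^0$.
\end{proof}

\section{The moduli space}

We first need one surface in each characteristic. The following is a version of Barlow's construction \cite{Bar} in which smoothness is easy to check.

\begin{proposition}\label{example}
There is a $\Z/2$-Godeaux surface over every algebraically closed field of characteristic $\ne2$. Over $\C$ there is one with fundamental group $\Z/2$.
\end{proposition}

\begin{proof}
On $\PP^6$, with coordinates $(u_0,u_1,u_2;w_0,w_1,w_2,w_3)$, consider the substitutions
$$\rho=(-u_0,u_2,-u_1;\,w_1,w_2,w_3,-w_0),\qquad \iota=(u_0,u_1,-u_2;\,w_0,w_3,-w_2,w_1).$$
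They satisfy $\rho^8=\iota^2=1$ and $\iota\rho\iota=\rho^3$, and generate a group $\Gamma$ of order $16$. Take
$$c_0=\lambda_0u_0^2+\lambda_1u_1^2+\lambda_2u_2^2+\lambda_3u_0u_1$$
with general coefficients, and put $c_j=\rho^jc_0$. The surface $Z=\{w_j^2=c_j,\ 0\le j\le3\}$ is $\Gamma$-invariant.

The four conics $c_j$ are smooth. The conics $c_0,c_2$ meet in four distinct points on $u_0u_1=0$, and these are not on $c_1$ or $c_3$. The conics $c_0,c_1$ meet transversally, as they already do for $\lambda_3=0$. So the union of the conics has normal crossings, and $Z$ is smooth. It has $K_Z^2=16$, $\chi(\mathcal O_Z)=8$ and $h^1(\mathcal O_Z)=0$.

The element $\rho^4$ has no fixed points on $Z$. Every non-trivial element of $\Gamma$ has $\rho^4$ as a power, except the four conjugates $\iota\rho^{2j}$ of $\iota$. The fixed points of $\iota$ lie over $u_2=c_2=0$ or over $u_0=u_1=0$, and there are some over the first set. So they form a finite non-empty set. Hence $X=Z/\Gamma$ has only nodes, $K_X$ is ample and $K_X^2=1$. The free quotient $Z/\langle\rho\rangle$ has $\chi=1$ and $h^1(\mathcal O)=0$. So $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$.

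The group $\Pic Z$ is torsion free \cite{Del}. So the torsion line bundles on $X$ correspond to the characters of $\Gamma$ that are trivial on all stabilizers. These are the characters of $\Gamma/\langle\iota,\rho^2\rangle\cong\Z/2$. Over $\C$ the surface $Z$ is simply connected, and this quotient group is $\pi_1(X)$ by \cite{Arm}.
\end{proof}

Let $\mathfrak M$ be the stack over $\Z[1/2]$ of flat proper families of $\Z/2$-Godeaux surfaces. By Lemma \ref{frames}, the condition $\ell_0\gamma\ne0$ does not depend on the frame. It defines a substack $\mathfrak M^\circ$, whose complex points form the set called $\mathcal M_1^1$ in \cite{DR}.

\begin{theorem}\label{main}
The stack $\mathfrak M$ is algebraic and smooth over $\Z[1/2]$. All its geometric fibres are non-empty and irreducible of dimension $8$.

The substack $\mathfrak M^\circ$ is open, and dense in every fibre. It is isomorphic to an open substack of the weighted projective stack $\PP(1,1,2,2,2,3,3,4,4)$.
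\end{theorem}

\begin{proof}
Let $\mathcal T$ classify families with a framing, given \'etale locally on the base. All objects are of finite presentation, so statements about $\mathcal T$ can be checked over the rings $\Lambda$ above. By Lemma \ref{frames}, $\mathcal T\to\mathfrak M$ is an $H$-torsor. By Lemma \ref{unit}, a framed surface has no non-trivial automorphisms and is determined by its matrix. The pair $(\ell,\gamma)$ defines a map from $\mathcal T$ to
$$\mathcal B=\{(\ell,\gamma)\in\PP^2\times\Aff^1:(\ell_0,\gamma)\ne(0,0)\}.$$
Cover $\mathcal B$ by $\mathcal B_0=\{\ell_0\ne0\}$ and $\mathcal B_i=\{\gamma\ell_i\ne0\}$, $i=1,2$. Impose $s_1=0$ over $\mathcal B_0$ and $\theta=0$ over $\mathcal B_1,\mathcal B_2$. Proposition \ref{exist} gives a flat family of graded rings $R$ over $\mathcal B_i\times\Aff^8$. By the symmetric resolution they are Gorenstein, with canonical module $R(1)$.

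Consider the open set of parameters where $\Gm\times\mu_2$ acts freely on $\Spec R$ minus the vertex, and the quotient $X$ has at most rational double points. There $R$ is the canonical ring of an \'etale double cover of $X$. The Hilbert series gives $K_X^2=1$ and $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$. The torsion group is locally constant in this family: after a simultaneous resolution \cite{Art}, $\Pic^\tau$ is proper, and it is \'etale by the vanishing just stated. So the parameters giving $\Z/2$-Godeaux surfaces form an open subscheme $\mathcal T_i\subset\mathcal B_i\times\Aff^8$, which carries a framed family.

By Propositions \ref{propq} and \ref{uniq}, every framed surface over a $\Lambda$-point of $\mathcal B_i$ comes from exactly one $\Lambda$-point of $\mathcal T_i$. Hence $\mathcal T_i$ is the preimage of $\mathcal B_i$ in $\mathcal T$. So $\mathcal T$ is a smooth scheme of relative dimension $11$, and $\mathfrak M=[\mathcal T/H]$ is smooth of relative dimension $8$.

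The geometric fibres of $\mathcal T$ are non-empty by Proposition \ref{example}. In such a fibre each non-empty $\mathcal T_i$ is irreducible and meets $\{\ell_0\gamma\ne0\}\subset\mathcal T_0$. So the fibre is irreducible, and $\ell_0\gamma\ne0$ is dense in it.

Now restrict to $\ell_0\gamma\ne0$, with $\ell_0=1$ and the normalization $\theta=0$. By Lemma \ref{frames}, $u\in\Ga$ sends $\ell_1$ to $\ell_1-2u$, and $\nu$ multiplies $\gamma$. So the normal subgroup $\{\mu=1\}$ of $H$ acts simply transitively on the pairs $(\ell_1,\gamma)$. Therefore $\mathfrak M^\circ$ is the quotient, by the remaining group $\Gm$ with coordinate $\mu$, of the slice
$$a=\delta c,\qquad\gamma=1.$$
This slice is open in the affine space with coordinates $(\delta,s_1,\dots,s_8)$. The element $\mu$ multiplies $q_1,q_2,q_3,G$ by $\mu^3,\mu^4,\mu^3,\mu^6$. Since $g$ was chosen homogeneous for (\ref{weights}), the action on the coordinates is diagonal, with weights
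$$(2,2,4,2,1,3,1,3,4).$$
The origin is not in the slice, because a surface of general type has a finite automorphism group. This proves the theorem.
\end{proof}

\begin{corollary}\label{cor}
Let $k$ be algebraically closed of characteristic $\ne2$.
\begin{itemize}
\item[(a)] The moduli space of $\Z/2$-Godeaux surfaces over $k$ is irreducible, normal and rational of dimension $8$. It is rational already over the prime field.
\item[(b)] Every such surface $X$ has unobstructed deformations. If $X$ is smooth, then $H^2(X,T_X)=0$. In positive characteristic, $X$ lifts to the Witt vectors of $k$.
\item[(c)] The \'etale fundamental group of $X$ is $\Z/2$.
\item[(d)] Over $\C$ the group ${\rm Aut}(X)$ is abelian, and $\mathcal M_2$ has only abelian quotient singularities.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The coarse space of a smooth stack is normal. The locus $s_4\ne0$ of the weighted projective stack is $\Aff^8$ over $\Z[1/2]$.

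(b) This follows from smoothness. For smooth $X$ the theorem gives $h^1(T_X)-h^0(T_X)=8$, while $\chi(T_X)=2K^2-10\chi(\mathcal O_X)=-8$.

(c) Over $\C$ all the minimal models are deformation equivalent, so their fundamental group is $\Z/2$ by Proposition \ref{example}. This is the argument of \cite{DR}, and it settles characteristic $0$. In positive characteristic, lift $X$. The specialization map of fundamental groups is onto \cite[Expos\'e X]{SGA}, and $X$ has a connected \'etale double cover.

(d) The group ${\rm Aut}(X)$ is a finite subgroup of $H(\C)$, so it embeds in $\Gm^2$. Locally $\mathcal M_2$ is the quotient of the smooth deformation space by this group.
\end{proof}

\section{Larger torsion groups}

In this section we work over $\C$, and $\mathcal M_n$ has its reduced structure.

\begin{theorem}\label{all}
The space $\mathcal M_n$ is rational for $n=2,3,4,5$.
\end{theorem}

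\begin{proof}
The case $n=2$ is Corollary \ref{cor}. For $n\ge3$ we use Reid's description \cite{Rei} of the canonical ring $R$ of the torsion cover. Two surfaces are isomorphic exactly when these graded rings are isomorphic by a map that identifies the covering groups. In each case we find a linear space of parameters and a group whose orbits are the general fibres of the map to $\mathcal M_n$. Then $\C(\mathcal M_n)$ is the field of invariants. For a linear action of a diagonalizable group this field is rational, since it is generated by a lattice of monomials.

\medskip\noindent\textbf{Case $n=5$.} The cover is a quintic in $\PP^3$ with invariant equation, where $x_i$ has character $i\in\{1,2,3,4\}$. Isomorphisms are given by diagonal matrices and the group $\Z/4$ generated by $x_i\mapsto x_{2i}$. The exponent vectors of the twelve invariant monomials lie in the lattice $\sum n_i\equiv\sum in_i\equiv0\pmod 5$, of index $25$ in $\Z^4$. The four monomials in the orbit of $x_1^2x_2^2x_4$ give a circulant matrix with row $(2,2,1,0)$. Its determinant is $\pm25$, so they are a basis of this lattice. Setting their coefficients equal to $1$ therefore removes the action of the torus. What remains is $\Aff^8$ with a linear action of $\Z/4$.

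\medskip\noindent\textbf{Case $n=4$.} The cover lies in $\PP(1,1,1,2,2)$, with coordinates $x_1,x_2,x_3,y_1,y_3$ indexed by their characters. It is defined by two quartics, of characters $0$ and $2$. Isomorphisms are generated by scalings, the exchange of the indices $1,3$, and the substitutions $y_1\mapsto y_1+\lambda x_2x_3$, $y_3\mapsto y_3+\mu x_1x_2$. For a general surface we remove these substitutions by completing the squares $y_1^2,y_3^2$ in the second quartic.

The torus invariants of the remaining coefficients are generated by a lattice of monomials, on which the exchange acts. A lattice with an involution is a sum of copies of the trivial, sign and regular representations. Replace each generator $u$ that is sent to $u^{-1}$ by $(1-u)/(1+u)$. The involution is then linear, so its field of invariants is rational.

\medskip\noindent\textbf{Case $n=3$.} We use Reid's equations as stated in \cite[Section 2.1]{CU}. The ring $R$ has generators $x_i,y_i,z_i$ of degrees $1,2,3$, with $i\in\Z/3$ and $\sum x_i=\sum z_i=0$. The covering group permutes the indices cyclically. The relations are the cyclic permutations of
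\begin{align*}
E_0&=x_0z_0-y_1y_2+r_0x_1x_2,\\
E_0'&=y_0z_0-r_1x_2y_1-r_2x_1y_2-sx_1x_2,\\
E_0''&=z_1z_2-r_0y_0^2-sx_0y_0-r_1r_2x_0^2.
\end{align*}
Here $r_0$ is a form of degree $2$ and $s$ is an invariant form of degree $3$. Together they have ten coefficients, and a general choice gives a $\Z/3$-Godeaux surface. Let $b_i$ be the coefficient of $y_i$ in $r_0$. The transposition $(12)$ and the scalings $(x,y,z)\mapsto(\lambda x,y,\lambda^{-1}z)$ give a linear action of $\Z/2\times\Gm$ on the hyperplane $b_1+b_2=0$. We show that the isomorphism classes are the orbits in this hyperplane.

First we show that every surface occurs there. Define a derivation, commuting with cyclic permutations, by
$$\partial x_0=0,\qquad\partial y_0=x_1x_2-2x_0^2,\qquad\partial z_0=(2x_1+x_2)y_2+(2x_2+x_1)y_1.$$
Let it act on the ten coefficients in such a way that $\partial r_0=2(y_1+y_2)$ and $\partial s=2\sum x_ir_i$. It is locally nilpotent, since it lowers the grading in which $x,y,z,r,s$ have weights $0,1,2,2,3$. We have
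$$\partial E_0=0,\qquad\partial E_0'=-2x_0E_0-x_2E_1-x_1E_2,\qquad\partial b_1=\partial b_2=2.$$
The product $x_1x_2E_0''$ lies in the ideal of the $E_i,E_i'$, and $R$ is a domain. So $\exp(u\partial)$ turns a presentation of $R$ into another one. For one value of $u$ we get $b_1+b_2=0$.

Now take two presentations $(x,y,z)$ and $(x',y',z')$ of $R$, both with $b_1+b_2=0$. Modulo $R_1R$, the quadratic relations among the $y_i$ are spanned by the products $y_iy_j$ with $i\ne j$. So the $y_i$ are determined modulo $R_1^2$, up to order and scalars. The scalars are equal, by cyclic symmetry. After a permutation and a use of the grading, $y_i'\equiv y_i$ modulo $R_1^2$. The relation $E_0$ then determines the tensor $x_0\otimes z_0$ in $R_1\otimes(R_3/R_1R_2)$. After a scaling, $x_i'=x_i$ and $z_i'\equiv z_i$ modulo $R_1R_2$.

Write $y_0'=y_0+\kappa_1x_0x_1+\kappa_2x_0x_2+\kappa_0x_1x_2$. There is no relation of degree $4$ among the $x_i,y_i$ alone. Comparing the two versions of $E_0$, we find that modulo polynomials in the $x_i$,
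$$z_0'-z_0\equiv(\kappa_2x_1+\kappa_0x_2)y_2+(\kappa_1x_2+\kappa_0x_1)y_1,\qquad r_0'-r_0\equiv\kappa_2y_1+\kappa_1y_2.$$
The equation $\sum z_i'=0$ gives $\kappa_1=\kappa_2=2\kappa_0$, and the normalization gives $\kappa_1+\kappa_2=0$. So $y_i'=y_i$.

It follows that $z_0'-z_0$ is a combination of $x_1^2x_2$ and $x_1x_2^2$. The cyclic sums of these monomials are linearly independent, so $z_i'=z_i$. Then $E_0$ and $E_0'$ give $r_0'=r_0$ and $s'=s$. Hence $\mathcal M_3$ is birational to $\Aff^9/(\Z/2\times\Gm)$, which is rational.
\end{proof}

\end{document}
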